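\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\vvv}{|\!|\!|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Optimal rates in the Berger--Wang formula]{Optimal rates of convergence in the Berger--Wang formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how quickly the joint spectral radius of a set of matrices is approached by the spectral radii of products of length at most $n$. For finite sets I. D. Morris proved that the error decays faster than every power of $n$. We show that for arbitrary bounded sets the error is $o(1/n)$, improving the bound $O(1/n)$ of J. Bochi, and we prove that neither our estimate nor Morris's can be replaced by any faster rate. In particular, convergence for a pair of matrices need not be exponential or stretched-exponential. The pairs are obtained from a family of matrices whose optimal products count in binary and which reproduces itself under renormalisation. MSC primary 15A18, 37H15, secondary 37B10, 65F15.
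\end{abstract}
\maketitle

\section{Introduction}

The joint spectral radius of a nonempty bounded set $\mathsf A\subset\Mat_d(\CC)$, due to G.-C. Rota and G. Strang \cite{RS}, is the growth rate
\[\varrho(\mathsf A):=\lim_{n\to\infty}\sup\{\|A_n\cdots A_1\|^{1/n}\colon A_i\in\mathsf A\}.\]
An account of its applications and of its computation may be found in \cite{Ju}. Write $\rho$ for the ordinary spectral radius, and define
\begin{gather*}
\varrho_n^-(\mathsf A):=\sup\{\rho(A_n\cdots A_1)^{1/n}\colon A_i\in\mathsf A\},\\
\varepsilon_n(\mathsf A):=\varrho(\mathsf A)-\max_{1\le k\le n}\varrho^-_k(\mathsf A)\ge0.
\end{gather*}
The formula of M. A. Berger and Y. Wang \cite{BW} asserts that $\varepsilon_n(\mathsf A)\to0$. J. C. Lagarias and Y. Wang \cite{LW} conjectured that for finite $\mathsf A$ this sequence is eventually zero, but T. Bousch and J. Mairesse \cite{BM} showed that it need not be. The strongest general estimate for finite sets is the following theorem of I. D. Morris \cite{Mo}.

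\begin{theorem}[Morris]\label{morris}
If $\mathsf A\subset\Mat_d(\CC)$ is finite then $\varepsilon_n(\mathsf A)=O(n^{-r})$ for every $r\in\mathbb N$.
\end{theorem}

The concluding discussion in \cite{Mo} raises two problems: to extend the theorem to infinite compact sets, and to improve its error term. In this article we settle both. Without the hypothesis of finiteness the correct rate is as follows.

\begin{theorem}\label{bounded}
\textup{(i)} For every nonempty bounded $\mathsf A\subset\Mat_d(\CC)$,
\[\varepsilon_n(\mathsf A)=o(1/n).\]
Moreover, for each $\delta\in(0,1)$ the set of $k$ such that $\varrho_k^-(\mathsf A)^k\ge(1-\delta)\varrho(\mathsf A)^k$ is infinite and has bounded gaps.

\textup{(ii)} If $\phi\colon\mathbb N\to(0,\infty)$ satisfies $\phi(n)=o(1/n)$, then there is a compact set $\mathsf A$ of real $4\times4$ matrices such that $\varrho(\mathsf A)=1$ and $\varepsilon_n(\mathsf A)\ge\phi(n)$ for infinitely many $n$.
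\end{theorem}

Our main result is that for finite sets no better error term exists, even if the dimension and the number of matrices are fixed.

\begin{theorem}\label{finite}
There is an integer $d$ with the following property. If $\phi\colon\mathbb N\to(0,\infty)$ satisfies $\phi(n)=O(n^{-r})$ for every $r\in\mathbb N$, then there is a pair $\mathsf A$ of real $d\times d$ matrices such that $\varrho(\mathsf A)=1$ and $\varepsilon_n(\mathsf A)\ge\phi(n)$ for infinitely many $n$.
\end{theorem}

For example, there is a pair for which $\varepsilon_n(\mathsf A)$ is not $O(n^{-\log\log n})$. The proof gives $d=62208$, and we have not tried to reduce this number.

Several related results are known. An inequality of J. Bochi \cite{Bo} gives $\varepsilon_n(\mathsf A)=O(1/n)$ for bounded sets. E. Breuillard \cite{Br} proved that $\limsup_k\varrho_k^-(\mathsf A)^k/\varrho(\mathsf A)^k=1$ when $\varrho(\mathsf A)>0$, together with a quantitative version. This improves Bochi's rate along a subsequence, and the new point in Theorem \ref{bounded}(i) is that suitable lengths $k$ occur at every scale. J. Bochi and E. Garibaldi \cite{BG} extended Theorem \ref{morris} to strongly bunched cocycles, with the same rate.

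The closest antecedent of Theorem \ref{finite} is the work of X. Bressaud and A. Quas \cite{BQ}, on which Theorem \ref{morris} relies. They showed that superpolynomial approximation by periodic orbits is sharp for Birkhoff averages of H\"older functions; see also \cite{CM}. In that setting one may construct a badly approximable subshift and then use the distance to it as the function. A finite set of matrices has only finitely many parameters, so this freedom is not available, and it was suggested in \cite{Mo} that its extremal sequences might be restricted enough to allow a better estimate. The examples of \cite{BM} have Sturmian extremal sequences, and those of K. G. Hare, I. D. Morris and N. Sidorov \cite{HMS} have extremal sequences of polynomial complexity.

The proof of Theorem \ref{bounded}(i) is short: it follows L. Elsner's proof of the Berger--Wang formula \cite{El}, with uniform recurrence in place of the pigeonhole principle. Most of the article concerns Theorem \ref{finite}. We construct three matrices whose optimal products must run through all binary words of length $m-1$ in increasing order. This takes more than $2^m$ steps, while any departure from the count costs at least $e^{-Cm}$, so the error at this scale is only polynomially small. One letter in each count is left free. The three products obtained by choosing that letter form a triple of the original type, and the construction can therefore be repeated with the same parameters. The use of infinitely many widely separated scales follows \cite{BQ}, and tensor products were used to combine extremal problems in \cite{HMS}. The idea of a system which simulates itself is familiar from the theory of tilings \cite{DRS}.

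\section{Self-reproducing triples}\label{two}

We use words $\omega=\omega_1\cdots\omega_L$ in the alphabet $\{0,1,\#\}$, and write $|\omega|=L$. Our matrices will be tensor products of eight \emph{components}. A component consists of a space with basis $e_0,\ldots,e_k$, of exponents $0=a_0<a_1<\cdots<a_k$, and of three fixed matrices $N_0=I$, $N_1$, $N_\#$.

Components 1 to 6 are specified by lists $(\alpha_1,r_1),\ldots,(\alpha_J,r_J)$:
\[\begin{array}{c|l}
1,2&(100,0)\\
3&(150,0)\\
4&(20,0),\ (30,0),\ (99,0)\\
5&(20,1),\ (30,1),\ (99,0)\\
6&(20,2),\ (30,0),\ (99,0)
\end{array}\]
The basis consists of $e_0$ and vectors $f_{j,i}$ for $1\le j\le J$ and $0\le i\le r_j$. The exponent of $f_{j,i}$ is $\alpha_j+r_j-i$. We order the basis by exponent, so that $e_k=f_{J,0}$. Define
\begin{gather*}
N_1f_{j,i}=\sum_{i'=i}^{r_j}\binom{i'}{i}f_{j,i'},\qquad N_\#e_0=e_0+f_{1,0},\\
N_\#f_{j,r_j}=f_{j,r_j}+f_{j+1,0}\quad(j<J),\qquad N_\#e_k=\varsigma e_k-e_0,
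\end{gather*}
all other basis vectors being fixed, where $\varsigma$ is the unique number for which $\det N_\#=1$. Components 7 and 8 both have exponents $(0,\frac1{200},154)$ and
\[N_1=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad N_\#=\begin{pmatrix}1&-1&0\\0&1&1\\1&0&2\end{pmatrix}.\]
Every component has the following properties.
\begin{itemize}
\item[(P1)] $\det N_s=1$ for each letter $s$. The matrix $N_1$ fixes $e_k$ and preserves the span of $e_0,\ldots,e_{k-1}$.
\item[(P2)] After deleting the last row and column, $N_1$ and $N_\#$ are unitriangular with respect to a common reordering of $e_0,\ldots,e_{k-1}$.
\item[(P3)] $a_k-a_{k-1}\ge68$.
\end{itemize}

A \emph{background} is a tuple $A=(A^{(1)},\ldots,A^{(8)})$ of invertible matrices, one for each component, each taken modulo scalars. It defines, up to a common scalar factor, the triple
\[\mathsf A(A):=\Big\{\bigotimes_{\nu=1}^8N_s^{(\nu)}A^{(\nu)}\colon s=0,1,\#\Big\}.\]
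In each component put $M_\omega(A):=N_{\omega_L}A\cdots N_{\omega_1}A$. Normalising so that $\rho(A^{(\nu)})=1$, we define the \emph{energy} and the \emph{deficit} of a word by
\[E_A(\omega):=-\sum_{\nu=1}^8\log\rho\big(M^{(\nu)}_\omega(A)\big),\qquad \Delta_A(\omega):=|\omega|\log\varrho(\mathsf A(A))+E_A(\omega).\]
The spectral radius is multiplicative under tensor products, so $\Delta_A(\omega)\ge0$. The deficit does not depend on the normalisation, and is unchanged by cyclic permutation of $\omega$.

A \emph{model} with parameter $\lambda\in(0,1)$ is a background equal to $\diag(\lambda^{a_0},\ldots,\lambda^{a_k})$ in every component, except that in components 4 to 7 the last entry may be multiplied by any complex number of modulus one.

Given $m\ge3$, put $q:=2^{m-1}$ and $g:=200m$. Let $w_1,\ldots,w_{q-1}$ be the nonzero words in $\{0,1\}^{m-1}$ in increasing lexicographic order, and define
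\[\mathbf c:=w_1\#w_2\#\cdots w_{q-1}\#,\qquad \tau_m(s):=0^{g-1}\#\,\mathbf c\,0^{m-1}\#\,0^{g-1}s.\]
The three words $\tau_m(s)$ have length
\[n=qm+2g=m(2^{m-1}+400).\]
Extend $\tau_m$ to words by concatenation and put $\Phi_m(A):=M_{\tau_m(0)}(A)$, which is again a background. Since $M_{\tau_m(s)}(A)=N_s\Phi_m(A)$, we have
\begin{equation}\label{subst}M_{\tau_m(\omega)}(A)=M_\omega(\Phi_m(A)).\end{equation}
Theorem \ref{finite} will be obtained by iterating the following result.

\begin{theorem}\label{renorm}
There exists $\lambda_0\in(0,1)$ with the following property. Let $\mathcal U$ be a neighbourhood of a model $B$ with parameter $\lambda\le\lambda_0$. For every sufficiently large $m$ there is a compact set $\mathcal K\subset\mathcal U$ such that:

\textup{(i)} $\Phi_m(\mathcal K)$ is a neighbourhood of a model with parameter $\lambda^n$;

\textup{(ii)} if $A\in\mathcal K$ and $\omega$ is not a cyclic permutation of a word of the form $\tau_m(\omega')$, then $\Delta_A(\omega)\ge\frac14\lambda^{156m}$.
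\end{theorem}

The roles of the components are as follows. Components 1 and 2 penalise nearby letters $\#$ unless they are exactly $m$ apart. Components 3 and 4 charge for each run of such letters. Components 5 and 6 repay a Riemann sum formed from the binary words in the run, and this covers the charge only if the count is complete. Components 7 and 8 fix the distance between counts and leave one position free.

Section \ref{three} contains two preliminary lemmas. We prove Theorem \ref{renorm} in section \ref{four}, Theorem \ref{finite} in section \ref{five} and Theorem \ref{bounded} in section \ref{six}. Section \ref{seven} lists some questions which remain.

\section{Dominated products and Riemann sums}\label{three}

The first lemma is a standard cone contraction estimate.

\begin{lemma}\label{cone}
For each $K\ge1$ there exist $\theta_0,C>0$ with the following property. Let $(N(t))_{t\in\ZZ}$ be an $L$-periodic sequence of square matrices of size and norm at most $K$, with top left entries within $1/4$ of $1$. Let $D=\diag(1,\Lambda)$ be diagonal with $\|\Lambda\|\le\theta_0$. Then there are unique vectors $\xi_t$ with $\|\xi_t\|\le1/(4K)$, and numbers $z_t$, such that
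\[DN(t)(1,\xi_t)=z_t(1,\xi_{t+1})\qquad(t\in\ZZ).\]
They are $L$-periodic and satisfy $\|\xi_t\|\le C\|\Lambda\|$ and $|z_t-1|\le1/2$. Moreover:

\textup{(a)} $z_0\cdots z_{L-1}$ is a simple eigenvalue of $DN(L-1)\cdots DN(0)$, larger in modulus than all the others, with eigenvector $(1,\xi_0)$.

\textup{(b)} $\xi_t$ and $\log z_t$ depend holomorphically on the matrices, and change by at most $C\epsilon$ if each matrix changes by at most $\epsilon$.

\textup{(c)} If two such sequences, with the same $D$, agree at the times $t-j,\ldots,t$, then their values of $\log z_t$ differ by at most $C2^{-j}$.
\end{lemma}

\begin{proof}
Write $N(t)=\left(\begin{smallmatrix}a&b\\b'&N'\end{smallmatrix}\right)$. The equations say that $z_t=a+b\xi_t$ and $\xi_{t+1}=\Lambda(b'+N'\xi_t)/z_t$. On the ball of radius $1/(4K)$ the denominator is within $1/2$ of $1$. For small $\theta_0$ the map $\xi_t\mapsto\xi_{t+1}$ sends this ball into the smaller ball of radius $C\|\Lambda\|$, with Lipschitz constant at most $1/2$. Existence, uniqueness, (b) and (c) follow. The derivative of the $L$-fold composition at its fixed point has as eigenvalues the ratios of the remaining eigenvalues of the product to $z_0\cdots z_{L-1}$. This gives (a).
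\end{proof}

For real numbers $x_1,\ldots,x_r$ define $\mathcal R(x_1,\ldots,x_r):=\sum_{i<r}x_i(x_{i+1}-x_i)$.

\begin{lemma}\label{riemann}
Let $q\ge3$, let $0=X_0<X_1<\cdots<X_{q-1}$ have consecutive differences at least $\epsilon$, and put $\mathcal R^*:=\mathcal R(X_1,\ldots,X_{q-1})$. Every sequence $x_1,\ldots,x_r$ in $\{X_0,\ldots,X_{q-1}\}$ satisfies $\mathcal R(x_1,\ldots,x_r)\le\mathcal R^*$. If $r\le q-1$ and the sequence is not $X_1,\ldots,X_{q-1}$, then $\mathcal R(x_1,\ldots,x_r)\le\mathcal R^*-\epsilon^2$.
\end{lemma}

\begin{proof}
Put $\Psi(X_j):=\sum_{i<j}X_i(X_{i+1}-X_i)$. Then $\mathcal R^*-\mathcal R(x_1,\ldots,x_r)$ equals
\[\Psi(x_1)+\big(\mathcal R^*-\Psi(x_r)\big)+\sum_{i<r}\big(\Psi(x_{i+1})-\Psi(x_i)-x_i(x_{i+1}-x_i)\big).\]
A step from $X_j$ to $X_{j'}$ contributes $\sum|X_i-X_j|(X_{i+1}-X_i)$ to the last sum, where $\min(j,j')\le i<\max(j,j')$. Thus every term is nonnegative. Some term is at least $\epsilon^2$ unless $x_1\le X_1$, $x_r=X_{q-1}$, and every step has $j'\in\{j,j+1\}$. For $r\le q-1$ these conditions determine the sequence.
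\end{proof}

\section{Proof of Theorem \ref{renorm}}\label{four}

In this section $C$ and all implied constants are absolute. We take $\lambda_0$ so small that $\lambda_0^{1/200}$ absorbs any of the finitely many absolute constants which occur, and then take $m$ large in terms of $\lambda$. The notation $o(1)$ refers to $m\to\infty$ and is uniform in all words and arguments. In particular $n^2\lambda^m=o(1)$. We write $\tau=\tau_m$.

Words are extended periodically to $\ZZ$, and sums are taken over one period unless otherwise stated. We call the letter $\#$ a \emph{marker}, and either of the letters $1,\#$ a \emph{particle}. Consecutive markers at positions $t'<t$ bound a \emph{gap}, with \emph{length} $\ell=t-t'$ and \emph{value} $x=\sum_{0<s<\ell}\lambda^s\omega_{t'+s}\in[0,1)$.

We first show that any diagonal matrix with the right moduli can be perturbed so that $\Phi_m$ acts on it exactly as the $n$th power.

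\begin{lemma}\label{tune}
Fix a component, and let $D^\circ$ be diagonal with first entry $1$ and entries of moduli $\lambda^{a_j}$. There is a matrix $A=H^{-1}DH$, where
\[D=\diag(\Lambda_0,\ldots,\Lambda_k)=D^\circ\diag(1,e^{p_1},\ldots,e^{p_k}),\qquad H=I+Q,\]
and $Q$ has zero diagonal, such that modulo scalars $\Phi_m(A)=(D^\circ)^n$ and $\Phi_m$ is a local homeomorphism at $A$. In components $1$ to $6$ we have $\|Q\|\le\lambda^{180m}$ and $\|p\|\le\lambda^{65m}$. In components $7$ and $8$ we have $\|Q\|,\|p\|\le\lambda^{m/2}$, and the entries in the last row and column of $Q$ are $O(\lambda^{180m})$.
\end{lemma}

\begin{proof}
Let $(p,Q)$ range over a polydisc of small absolute radius about the origin. Put $\tilde N_s=HN_sH^{-1}$ and $P=H\Phi_m(A)H^{-1}$. Then $P$ is the product of the matrices $D\tilde N_s$ along $\tau(0)$, starting at position $0$, and has the form $D^g\tilde N_\#\cdots\tilde N_\#D^g$.

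By (P2) the proper leading principal minors of each $N_s$ equal $1$. For $1\le j\le k$ we may therefore apply Lemma \ref{cone} to the exterior powers $\wedge^j\tilde N_s$ and $\wedge^jD/(\Lambda_0\cdots\Lambda_{j-1})$. It shows that $\wedge^jP$ has a simple dominant eigenvalue $(\Lambda_0\cdots\Lambda_{j-1})^ne^{n\varphi_j}$, where $\varphi_j=\frac1n\sum\log z_t$ is holomorphic and $|\varphi_j|\le1$. Put $\varphi_0=\varphi_{k+1}=0$. Since $\det N_s=1$, the eigenvalues of $P$ are $\Lambda_j^ne^{n(\varphi_{j+1}-\varphi_j)}$ for $0\le j\le k$, in strictly decreasing order of modulus.

We claim that
\begin{equation}\label{phi}|\varphi_j|\le C\|Q\|+\lambda^{66m}.\end{equation}
By Lemma \ref{cone}(b) it suffices to treat $Q=0$. Regard $\Lambda_k$ as a variable in the disc $|\Lambda_k|<\theta_0|\Lambda_{k-1}|$. When $\Lambda_k=0$, property (P2) shows that the nonzero eigenvalues of $P$ are exactly $\Lambda_0^n,\ldots,\Lambda_{k-1}^n$, so that $\varphi_j\in2\pi\ii\ZZ/n$. Letting the ratios of consecutive $\Lambda_i$ tend continuously to zero, we see that in fact $\varphi_j=0$. All gap lengths of $\tau(0)$ are multiples of $m$, so by (P1) the characteristic polynomial of $P$ depends on $\Lambda_k$ only through $\Lambda_k^m$. Hence $\varphi_j$ vanishes to order at least $m$ at $\Lambda_k=0$. The Schwarz lemma and (P3) give $|\varphi_j|\le(C\lambda^{68})^m$ at the original value of $\Lambda_k$, which proves \eqref{phi}.

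Because $P$ begins and ends with $D^g$, Lemma \ref{cone} applied to $\wedge^jP$ and to its transpose shows that both dominant eigenvectors are within $(C\lambda^{a_j-a_{j-1}})^{g-1}$ of the first basis vector. Consequently:
\begin{itemize}
\item[$(*)$] the span of the first $j$ eigenvectors of $P$, and the span of the others, are within $C(C\lambda^{a_j-a_{j-1}})^{g-1}$ of the corresponding coordinate subspaces.
\end{itemize}
Let $\gamma=1$ in components 1 to 6 and $\gamma=1/200$ in components 7 and 8, so that $a_j-a_{j-1}\ge\gamma$. Put $\epsilon=\lambda^{9\gamma g/10}$. Arrange the eigenvectors of $\Phi_m(A)=H^{-1}PH$ as the columns of a matrix $I+Q'$, where $Q'$ has zero diagonal. Intersecting the subspaces in $(*)$ gives
\[\|Q'+Q\|\le C\|Q\|^2+\epsilon/2.\]
After division by the first, the eigenvalues of $\Phi_m(A)$ are $(D^\circ_{jj})^ne^{n(p_j+\pi_j)}$, where $\pi_j=\varphi_{j+1}-\varphi_j-\varphi_1$.

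The map $(p,Q)\mapsto(-\pi,Q+Q')$ thus preserves a set of the form $\|Q\|\le\epsilon$, $\|p\|\le C(\epsilon+\lambda^{66m})$. By Brouwer's theorem it has a fixed point, at which $p+\pi=0$ and $Q'=0$. There $\Phi_m(A)$ is a multiple of $(D^\circ)^n$, and the stated norm bounds hold. The columns of $H$ are now the eigenvectors of $P$, so $(*)$ with $j=2$ gives the last assertion for components 7 and 8.

Finally, $(p,Q)$ and $(p+\pi,Q')$ are local coordinates for $A$ and $\Phi_m(A)$ modulo scalars. By Cauchy's estimates applied to the two displayed bounds, the Jacobian matrix at the fixed point is
\[\begin{pmatrix}I+o(1)&O(1)\\o(1)&-I+o(1)\end{pmatrix},\]
which is invertible.
\end{proof}

We next calculate the contribution $E^{(\nu)}$ of each component to the energy, for the matrices given by Lemma \ref{tune}. By Lemma \ref{cone}, applied to $N(t)=\tilde N_{\omega_t}$, it equals $-\sum_t\log|z_t|$. To control the errors for an arbitrary word $\omega$ of length $L$, let $\ell(t')$ denote the length of the gap ending at a marker $t'$, and put
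\[\delta_t:=\max\Big\{\lambda^m,\ \max_{\text{markers }t'\le t}2^{t'-t}\lambda^{\ell(t')}\Big\}.\]
Then $\delta_{t-1}\le2\delta_t$, we have $\lambda^{\ell(t)}\le\delta_t$ at each marker, and
\begin{equation}\label{err}\mathcal E:=\sum_t\delta_t^{158}\le L\lambda^{158m}+2\sum_{\text{gaps}}\lambda^{158\ell}.\end{equation}

\begin{lemma}\label{fast}
Let $\nu\le6$, and suppose that the entries of $D^\circ$ are positive except for the last, which has argument $\vartheta$. Then
\[E^{(\nu)}(\omega)=\sum\cos(\vartheta\ell_J)\prod_{j=1}^J\lambda^{\alpha_j\ell_j}x_j^{r_j}+O(\mathcal E).\]
The sum is over all runs of $J$ consecutive gaps, with lengths $\ell_j$ and values $x_j$, and $0^0=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}(b) we may set $Q=0$. Let $\xi_t^j$ be the part of $\xi_t$ in the span of the vectors $f_{j,i}$, let $\hat\xi^j_t$ be its $f_{j,r_j}$ coordinate, and put $\xi^0_t=\hat\xi^0_t=1$. We have $z_t=1-\hat\xi^J_t$ at markers and $z_t=1$ elsewhere. For consecutive markers $t'$ and $t=t'+\ell$,
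\begin{equation}\label{rec}\xi^j_t=P_j\,\frac{\varsigma_j\xi^j_{t'}+\hat\xi^{j-1}_{t'}f_{j,0}}{1-\hat\xi^J_{t'}},\end{equation}
where $\varsigma_J=\varsigma$, the other $\varsigma_j$ equal $1$, and $P_j$ is the restriction of $DN_{\omega_{t-1}}\cdots DN_{\omega_{t'+1}}D$. We have $\|P_j\|\le\lambda^{(\alpha_j-1/2)\ell}$, and setting $p=0$ changes $P_j$ by at most $\|p\|\lambda^{(\alpha_j-1/2)\ell}$.

When $p=0$, induction and the binomial theorem show that $s$ steps into the gap the vector $f_{j,0}$ has become $\lambda^{\alpha_js}\sum_i\lambda^{(r_j-i)s}x^if_{j,i}$, where $x$ is the value of the part already read. There is an additional factor $e^{\ii\vartheta s}$ if $j=J$. So the last coordinate of $P_jf_{j,0}$ is $\lambda^{\alpha_j\ell}x^{r_j}$, multiplied by $e^{\ii\vartheta\ell}$ if $j=J$.

Put $b_j=\sum_{i\le j}(\alpha_i-1)$, and let $T_j$ be the maximum of $\|\xi^j_t\|/\delta_t^{b_j}$ over all markers. Since $\delta_{t'}\le2^\ell\delta_t$ and $\lambda^\ell\le\delta_t$, equation \eqref{rec} gives $T_j\le\frac12T_j+T_{j-1}$. Hence $\xi_t^j=O(\delta_t^{b_j})$ at markers.

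Let $b=\min\{65,\alpha_1-1\}$. Deleting the term $\varsigma_j\xi_{t'}^j$ in \eqref{rec}, deleting the denominator and setting $p=0$ each change $\xi^j_t$ by $O(\delta_t^{b_j+b})$. By induction on $j$, the number $\hat\xi_t^J$ is therefore equal to $e^{\ii\vartheta\ell_J}\prod_j\lambda^{\alpha_j\ell_j}x_j^{r_j}$, formed from the $J$ gaps preceding $t$, up to an error $O(\delta_t^{b_J+b})$. In every case $2b_J\ge b_J+b\ge164$. The result follows from $-\log|1-\xi|=\re\xi+O(|\xi|^2)$.
\end{proof}

\begin{lemma}\label{slow}
Let $\nu\in\{7,8\}$, put $y=Q_{10}$ and $y'=Q_{01}$, and define $U_t:=\sum\Lambda_2^{\ell(t')}\Lambda_1^{t-t'}$, summed over all markers $t'<t$ in $\ZZ$. Then
\[E^{(\nu)}(\omega)=\re\Big(\sum_{\text{\rm particles }t}(U_t-y)-y'\sum_{\text{\rm gaps}}\Lambda_2^\ell\Big)+O(\mathcal E).\]
For the word $\tau(0)$ we have $y=U_0+O(\lambda^{180m})$.
\end{lemma}

\begin{proof}
Write $\xi_t=(u_t,v_t)$. For the word $\tau(0)$ the dominant eigenvector of $P$ is $He_0$, so $u_0=y$. We now set the last row and column of $Q$ to zero, which changes each $\xi_t$ and $\log z_t$ by $O(\lambda^{180m})$. Put $\chi=(u-y)/(1-yy')$. Direct calculation shows that $\tilde N_0,\tilde N_1,\tilde N_\#$ send $(1,u,v)$ respectively to
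\[(1,u,v),\qquad(1-\chi,\ u-y\chi,\ v),\qquad(1-\chi+y'v,\ u-y\chi+v,\ 1-y'\chi+2v).\]
It follows that $|v_t|\le(2|\Lambda_2|)^{\ell(t)}\le\lambda^{153\ell(t)}$ at each marker. Writing $v_t^\#$ for $v_t$ at markers and for $0$ elsewhere, we also have
\begin{equation}\label{urec}u_{t+1}=\Lambda_1\Big(u_t+v_t^\#+O\big(|u_t|^2+|y|^2+|v_t^\#|^2\big)\Big).\end{equation}
For $\tau(0)$ all gaps have length at least $m$ and $|y|\le\max|u_t|+O(\lambda^{180m})$. Taking the maximum in \eqref{urec} gives $y=O(\lambda^{153m})$. For an arbitrary word, maximising $|u_t|/\delta_t^{153}$ in \eqref{urec} now gives $u_t=O(\delta_t^{153})$.

At a marker $t$ with $\ell(t)=\ell$ we deduce that
\[v_t=\Lambda_2^\ell\prod_{t-\ell\le s<t}\big(1+O(\delta_s^{153})\big)=\Lambda_2^\ell+O\big(\lambda^{150\ell}\delta_t^{153}\big)=\Lambda_2^\ell+O(\delta_t^{300}),\]
where we used $\delta_s\le2^\ell\delta_t$. Solving \eqref{urec} gives $u_t=U_t+O(\delta_t^{300})$. Since $z_t=1-\chi+y'v_t^\#$ at particles and $z_t=1$ elsewhere, both assertions follow.
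\end{proof}

We now choose the matrices $D^\circ$. Put
\[\beta=\lambda^{150m},\quad\beta'=\lambda^{153m},\quad\sigma=\lambda^{154m},\quad\eta=\lambda^{156m},\quad\mu=\lambda^{1/200},\]
so that $\mu^g=\lambda^m$ and $\sigma\mu^{2g}=\eta$. All entries are positive with the following exceptions.
\begin{itemize}
\item In component 2 the last entry has argument $\pi/m$.
\item In component 8 the middle entry has argument $\theta$, a point of $2\pi\ZZ/n$ nearest to $\pi/g$.
\item In component $\nu\in\{4,5,6,7\}$ the last entry has an argument $\vartheta_\nu$ within $2\pi/m$ of the corresponding argument in $B$.
\end{itemize}
The last condition allows $\cos m\vartheta_\nu$ to take any value in $[-1,1]$. With $\zeta=(1-\mu^me^{\ii\theta m})^{-1}$, we require
\begin{gather*}
\cos m\vartheta_7=(1-\mu^m)\big(-\re(\zeta e^{\ii\theta g})-\lambda^{m/100}\big),\\
\lambda^{149m}\cos m\vartheta_4=\beta'-\beta,\qquad \lambda^{149m}\cos m\vartheta_6=-\lambda^{149m}\cos m\vartheta_5=\kappa.
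\end{gather*}
The first value lies in $[0,1]$ because $|\zeta|\le(1-\mu^m)^{-1}$. The number $\kappa$ will be fixed in \eqref{kappa} below, using only components 7 and 8.

Let $A^*$ be the background obtained from Lemma \ref{tune}. It tends to $B$ as $m\to\infty$. Since $n/m$ is even and $n\theta\in2\pi\ZZ$, the background $\Phi_m(A^*)$ is a model with parameter $\lambda^n$. Let $\mathcal K\subset\mathcal U$ be a compact neighbourhood of $A^*$ so small that, by Lemma \ref{cone}(b),
\[|E_A(\omega)-E_{A^*}(\omega)|\le|\omega|\lambda^{158m}\]
for every $A\in\mathcal K$ and every word $\omega$. Part (i) of Theorem \ref{renorm} holds by Lemma \ref{tune}. To prove part (ii) we fix $A\in\mathcal K$ and write $E=E_A$ and $\Delta=\Delta_A$.

Using the quantities $\Lambda_j$ and $y$ of $A^*$ in components 7 and 8, define
\[Y(t):=\sum_{\nu=7,8}\re\frac{\Lambda_2^m\Lambda_1^t}{1-\Lambda_1^m},\qquad c:=-\sum_{\nu=7,8}\re y.\]
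Lemma \ref{slow} gives $c=-Y(g)+O(\lambda^{180m})$. As $\|p\|\le\lambda^{m/2}$, for $t<3g$ we have
\[Y(t)=\sigma\mu^t\Big(\re\big(\zeta(e^{\ii\theta t}-e^{\ii\theta g})\big)-\lambda^{m/100}+O(\lambda^{m/4})\Big).\]
Here $\zeta=1+O(\mu^m)$ and $\theta=\pi/g+O(1/n)$. We shall repeatedly use the inequality $1+\cos\pi s\ge2(1-s)^2$ for $0\le s\le2$. We obtain
\begin{gather}
c=(1+o(1))\lambda^{155m+m/100},\qquad\sum_{t\ge3g}|Y(t)|=O(\lambda^{157m}),\label{Y1}\\
Y(t)=(1+o(1))\sigma\mu^t\big(1+\cos(\pi t/g)\big)\ge\sigma\mu^tg^{-2}\quad(1\le t<3g,\ t\ne g).\label{Y2}
\end{gather}

Call a gap \emph{regular} if $\ell=m$, \emph{long} if $\ell>3m/2$, and \emph{bad} otherwise. A \emph{chain} is a maximal run of regular gaps. The terms of Lemma \ref{fast} in components 3 to 6 which involve only the gaps of a given chain, with values $x_1,\ldots,x_r$, add up to
\[\mathcal H=\begin{cases}\beta&\text{if }r=1,\\2\beta+(r-2)\beta'-\kappa\mathcal R(x_1,\ldots,x_{r-1})&\text{if }r\ge2.\end{cases}\]
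If every gap is regular, with $r$ gaps per period, we regard them as one \emph{closed} chain. In that case the sum is $\mathcal H=r\beta'+\frac\kappa2\sum(x_{i+1}-x_i)^2$.

The terms of Lemma \ref{slow} which arise from $y$ or from regular gaps add up to
\[S(\omega):=c\cdot(\text{number of particles})+\sum_{t'\colon\ell(t')=m}\ \sum_{\nu=7,8}\re\Big(\Lambda_2^m\Big(\sum_{t>t'}\Lambda_1^{t-t'}-y'\Big)\Big),\]
where $t$ runs over all later particles in $\ZZ$. Each regular gap contributes $O(\sigma)$ to the second term.

Let $X_1<\cdots<X_{q-1}$ be the values of the words $w_i$, and let $X_0=0$. Lemma \ref{riemann} applies with $\epsilon=\lambda^m$, and $\lambda^3/2\le\mathcal R^*<1$; for the lower bound consider the step which ends at the value $\lambda$. Call a chain \emph{perfect} if it is not closed, has $q$ gaps, and has $x_i=X_i$ for $i<q$. We define $\kappa$ by requiring that for a perfect chain $\mathcal H$ takes the value
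\begin{equation}\label{kappa}\mathcal H^*:=2\beta+(q-2)\beta'-\kappa\mathcal R^*=-S(\tau(0))-4\eta n.\end{equation}
The right-hand side is $O(n\sigma)$. Hence $\beta\le\kappa\le5\lambda^{-3}\beta<\lambda^{149m}$, and $\vartheta_5,\vartheta_6$ can be chosen as required.

\begin{lemma}\label{total}
Put $\Pi(\ell):=\lambda^{100\ell}(1+\cos(\pi\ell/m))$ and
\[F(\omega):=\frac12\sum_{\text{\rm bad gaps}}\Pi(\ell)+\sum_{\text{\rm chains}}\mathcal H+S(\omega).\]
Every word of length $L$ satisfies $E(\omega)\ge F(\omega)-CL\lambda^{158m}$. Moreover
\[E(\tau(0))=-4\eta n+O(n\lambda^{158m}).\]
\end{lemma}

\begin{proof}
Add the formulae of Lemmas \ref{fast} and \ref{slow} and use \eqref{err}. Components 1 and 2 give $\Pi(\ell)\ge0$ for each gap, and $\Pi(m)=0$. Apart from these terms, $\sum\mathcal H$, $S$ and an error $O(L\lambda^{158m})$, every term involves a gap which is not regular. Assign it to a shortest such gap, of length $\ell$.

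The terms assigned to a given gap are as follows. Component 3, components 7 and 8, and \eqref{err} contribute a total of $O(\lambda^{150\ell})$. Components 4 to 6 contribute at most nine terms, each bounded by $\lambda^{149\ell}$ if $\ell<m$ and by $\lambda^{149m+20(\ell-m)}$ if $\ell>m$.

For a long gap the total is $O(\lambda^{159m})$. For $m<\ell\le3m/2$ it is $O(\lambda^{100\ell+9m})$, and for $\ell<m$ it is $O(\lambda^{149\ell})$. Since $\Pi(\ell)\ge2\lambda^{100\ell}(1-\ell/m)^2$ for bad gaps, in the last two cases the total is at most $\frac12\Pi(\ell)$. This proves the inequality. The word $\tau(0)$ has one perfect chain and one other gap, of length $2g$, so the last formula follows from \eqref{kappa}.
\end{proof}

Call a word \emph{simple} if $\mathbf c$ occurs at most once in each period.

\begin{lemma}\label{simple}
If $\omega$ is simple and is not a cyclic permutation of $\tau(0)$, $\tau(1)$ or $\tau(\#)$, then $\Delta(\omega)\ge\eta/2$.
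\end{lemma}

\begin{proof}
Since $\Delta(\tau(0))\ge0$, Lemma \ref{total} gives $\log\varrho(\mathsf A(A))\ge4\eta-C\lambda^{158m}$. Therefore $\Delta(\omega)\ge F(\omega)+4\eta L-CL\lambda^{158m}$. As $n\lambda^{158m}=o(\eta)$, it suffices to prove that
\begin{equation}\label{goal}F(\omega)+4\eta L\ge\eta\max\{1,L/(2n)\}.\end{equation}

We first claim that an imperfect chain with $r$ gaps has $\mathcal H\ge r\beta'/n$. This is clear if it is closed or if $r=1$. Otherwise Lemma \ref{riemann} gives
\[\mathcal H\ge\mathcal H^*+(r-q)\beta'\quad(r>q),\qquad\mathcal H\ge\mathcal H^*-q\beta'+\lambda^{152m}\quad(r\le q).\]
The claim follows because $\mathcal H^*=O(n\sigma)$ and $n^2\sigma=o(\beta')$.

Including its share of the second term of $S$, an imperfect chain thus contributes at least $\beta'/(2n)$ to $F$, and a perfect chain contributes $O(n\sigma)$. A bad gap contributes at least $\lambda^{150m}m^{-2}>\beta'$, and $c>0$. A simple word has at most one perfect chain per period. It follows that $F(\omega)\ge0$, and hence that \eqref{goal} holds, unless $\omega$ has one perfect chain, no other chain and no bad gap.

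In the remaining case let $G$ be the distance from the last marker of the chain to the first marker of its next copy, so that $L=n+G-2g$. Call a particle \emph{extra} if it lies strictly between these two markers or inside the last gap of the chain. For such a particle let $t$ be its distance from the nearest preceding marker of the chain. Define
\[V(G):=\sum_iY(G+i),\]
where $i$ runs over the positions of the particles in $\#\,\mathbf c\,0^{m-1}\#$, counted from zero. The first two such positions are $0$ and $m-1$.

Compare $S(\omega)$ with $S(\tau(0))$. The terms in which a gap acts on a non-extra particle of the same copy of the chain are equal. The other terms are given by $V$ and $Y$, apart from tails of geometric series of size $O(\mu^{n/2})$ per particle. By \eqref{kappa},
\begin{multline}\label{fine}
F(\omega)+4\eta L=V(G)-V(2g)+4\eta(G-2g)\\
+\sum_{\text{extra}}(c+Y(t))+O(L\lambda^{158m}).
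\end{multline}
By \eqref{Y1} and \eqref{Y2}, the term $c+Y(t)$ is $O(\lambda^{180m})$ if $t=g$ and is at least $c/2$ otherwise. Also $V(2g)=(2+o(1))\eta$.

If $G=2g$, then by hypothesis some extra particle has $t\ne g$. Since $\eta=o(c)$, this gives \eqref{goal}. For $j:=|G-2g|\ge1$ we show that
\begin{equation}\label{V}V(G)-V(2g)+4\eta(G-2g)\ge\tfrac32\eta j.\end{equation}
Together with \eqref{fine} and $L\le n+j$, this also gives \eqref{goal}. There are three cases.

If $G>2g$ then $V(G)\ge-o(\eta)$, and \eqref{V} follows.

If $g<G<2g$ then
\[V(G)\ge(1-o(1))\eta\mu^{-j}\big(1+\cos(\pi j/g)\big)-o(\eta)\ge10\eta j.\]
Here we bound $1+\cos(\pi j/g)$ below by $1$ for $j\le g/2$ and by $2g^{-2}$ for $j>g/2$. Again \eqref{V} follows.

If $G\le g$, then at least one of $G$ and $G+m-1$ differs from $g$. By \eqref{Y2} it contributes at least $\lambda^{155m+m/200}g^{-2}\ge3c$ to $V(G)$. The negative terms have total modulus at most $(1+o(1))c$. Thus $V(G)\ge c\ge10\eta j$, and \eqref{V} holds.
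\end{proof}

We can now finish the proof of Theorem \ref{renorm}(ii). By Lemma \ref{simple} we may assume that $\omega$ is not simple. Two occurrences of $\mathbf c$ cannot overlap, since their markers would have to be aligned and the words $w_i$ are distinct. Cut the periodic word after every occurrence of $\mathbf c$. Each piece is a simple word ending in $\mathbf c$.

If every piece has the form $0^{m-1}\#0^{g-1}s0^{g-1}\#\mathbf c$, then $\omega$ is a cyclic permutation of some $\tau(\omega')$, contrary to hypothesis. So after a cyclic permutation $\omega=\mathbf v\mathbf v'$, where $\mathbf v$ is a piece to which Lemma \ref{simple} applies and $\mathbf v'$ also ends in $\mathbf c$. The $i$th letter of $\mathbf v$ is preceded by the same $i-1+|\mathbf c|$ letters in the periodic extensions of $\omega$ and of $\mathbf v$, and similarly for $\mathbf v'$. By Lemma \ref{cone}(c),
\[\Delta(\omega)\ge\Delta(\mathbf v)+\Delta(\mathbf v')-C2^{-|\mathbf c|}\ge\eta/2-C2^{-(q-1)m}\ge\eta/4.\]
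The proof is complete.

\section{Proof of Theorem \ref{finite}}\label{five}

Put $\psi(n):=2\phi(\lfloor n/2\rfloor)$ for $n\ge2$. This function also decays faster than every power. We first construct a triple $\mathsf A$ with $\varrho(\mathsf A)=1$ and $\varepsilon_n(\mathsf A)\ge\psi(n)$ infinitely often.

Start from a neighbourhood $\mathcal U_1$ of a model with parameter $\lambda_1=\lambda_0$. Given a neighbourhood $\mathcal U_k$ of a model with parameter $\lambda_k$, apply Theorem \ref{renorm} with a large integer $m_k$, exceeding all previous ones, to obtain $\mathcal K_k\subset\mathcal U_k$. Let $n_k$ be the corresponding length and put
\[\mathcal U_{k+1}=\Phi_{m_k}(\mathcal K_k),\qquad\lambda_{k+1}=\lambda_k^{n_k},\qquad L_k=n_1\cdots n_k\ge2^{m_k}.\]
The number $r_k:=156\log_2(1/\lambda_k)$ is known before $m_k$ is chosen. We may therefore take $m_k$ so large that
\begin{equation}\label{choice}\psi(L_k-1)\le\tfrac18L_k^{-r_k-1}.\end{equation}

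For a background $A_1$ put $A_{j+1}=\Phi_{m_j}(A_j)$. The sets
\[\{A_1\colon A_j\in\mathcal K_j\text{ for }1\le j\le k\}\]
are compact and decrease with $k$. They are nonempty because $\mathcal K_{j+1}\subset\Phi_{m_j}(\mathcal K_j)$. Choose $A_1$ in their intersection, and let $\mathsf A$ be $\mathsf A(A_1)$ rescaled to have joint spectral radius one.

Up to a common scalar, $\mathsf A(A_{j+1})$ consists of products of length $n_j$ from $\mathsf A(A_j)$. With that scaling, $\varrho(\mathsf A(A_{j+1}))\le\varrho(\mathsf A(A_j))^{n_j}$. So \eqref{subst} gives
\[\Delta_{A_j}(\tau_{m_j}(\omega))\ge\Delta_{A_{j+1}}(\omega).\]
Let $\omega$ be a word with $|\omega|<L_k$. Remove the substitutions $\tau_{m_1},\tau_{m_2},\ldots$ from it for as long as possible, allowing cyclic permutations. The process must fail at some stage $j\le k$, and Theorem \ref{renorm}(ii) then gives
\[\Delta_{A_1}(\omega)\ge\tfrac14\lambda_j^{156m_j}\ge\tfrac14\lambda_k^{156m_k}\ge\tfrac14L_k^{-r_k}.\]
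By \eqref{choice}, for every $k$ we have
\[\varepsilon_{L_k-1}(\mathsf A)\ge1-\exp\big(-\tfrac14L_k^{-r_k-1}\big)\ge\psi(L_k-1).\]

The matrices in $\mathsf A$ have size $2^3\cdot4\cdot6^2\cdot3^2=10368$. Regard them as real matrices $C_0,C_1,C_\#$ of size $20736$, which changes no spectral radius. We pass to a pair by a standard encoding (compare \cite{JB}):
\[B_0=\begin{pmatrix}0&C_0&C_\#\\I&0&0\\0&0&0\end{pmatrix},\qquad B_1=\begin{pmatrix}0&C_1&0\\0&0&0\\I&0&0\end{pmatrix}.\]
A product $B_\omega$ has at most one nonzero block in each block column, so it induces a partial map of the three summands. The cycles of this map have length $j\le3$. Hence $\rho(B_\omega)$ is either zero or equal to $\rho(C_u)^{1/j}$, for some product $C_u$ from $\mathsf A$ with $2|u|=j|\omega|$. Conversely every $C_u$ is a diagonal block of a product of length $2|u|$.

By the Berger--Wang formula the pair has joint spectral radius one. For each $n=L_k-1$,
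\[\varepsilon_{\lfloor n/2\rfloor}(\{B_0,B_1\})\ge1-\big(1-\varepsilon_n(\mathsf A)\big)^{1/2}\ge\tfrac12\psi(n)=\phi(\lfloor n/2\rfloor).\]
This proves the theorem with $d=62208$.

\section{Proof of Theorem \ref{bounded}}\label{six}

We begin with (i). The case $\varrho(\mathsf A)=0$ is trivial, so after rescaling and taking the closure we may suppose that $\mathsf A$ is compact and $\varrho(\mathsf A)=1$. In a block triangular form of $\mathsf A$ with irreducible diagonal blocks, some block has joint spectral radius one, and passing to that block does not increase $\varrho_k^-$. We may therefore assume that $\mathsf A$ is irreducible. By Barabanov's theorem there is then a norm such that $\max_{A\in\mathsf A}\vvv Av\vvv=\vvv v\vvv$ for all $v$. Both facts are proved in \cite[\S2]{Br}.

The set of sequences $(A_i,v_i)_{i\ge0}$ with $A_i\in\mathsf A$, $\vvv v_i\vvv=1$ and $v_{i+1}=A_iv_i$ is nonempty, compact and shift-invariant. By Birkhoff's recurrence theorem it contains a uniformly recurrent point \cite[Chapter 1]{Fu}. For this point and any $\delta'>0$, the set of $k$ with $\vvv v_k-v_0\vvv<\delta'$ is infinite and has bounded gaps.

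Let $\delta\in(0,1)$. By compactness and the continuity of $\rho$, there is $\delta'>0$ such that $\rho(M)\ge1-\delta$ whenever $\vvv M\vvv\le1$ and $\vvv Mv_0-v_0\vvv<\delta'$. Taking $M=A_{k-1}\cdots A_0$ proves the second assertion of (i). For all large $n$ one of these $k$ lies in $[n/2,n]$, so
\[\varepsilon_n(\mathsf A)\le1-(1-\delta)^{2/n}\le\frac2n\log\frac1{1-\delta}.\]
Since $\delta$ is arbitrary, $\varepsilon_n(\mathsf A)=o(1/n)$.

For (ii) we use a digit embedding of the kind studied by P. Assouad \cite{As}. Let $b=10^6$ and $X=\{0,\ldots,b-1\}^{\mathbb N}$, and fix a bijection $\iota\colon\{0,\ldots,b-1\}\to\{0,\ldots,99\}^3$. For $x\in X$ define
\[\Gamma(x)=\sum_{j\ge1}1000^{-j}\iota(x_j)\in\mathbb R^3,\qquad v(x)=\Big(\Gamma(x),\sqrt{1-\|\Gamma(x)\|^2}\Big)\in\mathbb R^4.\]
We have $\|\Gamma(x)\|<1/2$. If $x$ and $y$ first differ at the place $j$, then $\|\Gamma(x)-\Gamma(y)\|\ge\frac12b^{-j/2}$, and so
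\[0<\langle v(x),v(y)\rangle\le1-\tfrac18b^{-j}.\]

Choose integers $0=j_0<j_1<\cdots$ and put $q_k=b^{j_k-j_{k-1}}$. Read the digits of $x$ in the places $j_{k-1}+1,\ldots,j_k$, most significant first, as an element $[x]_k$ of $\ZZ/q_k\ZZ$. Let $f\colon X\to X$ be the homeomorphism which adds one to every $[x]_k$, and define
\[\mathsf A=\{v(f(x))v(x)^T\colon x\in X\}.\]
This set is compact. Its elements have norm one, as do the products along orbits of $f$, so $\varrho(\mathsf A)=1$.

Let $|\cdot|_k$ denote distance to zero in $\ZZ/q_k\ZZ$. If $[x]_k\ne[y]_k$, then $x$ and $y$ first differ at a place $j\le j_k$, and $|[x]_k-[y]_k|_k\le b^{j_k-j+1}$. Thus for all $x,y\in X$,
\[\langle v(x),v(y)\rangle\le\exp\big(-\tfrac18b^{-j_k-1}|[x]_k-[y]_k|_k\big).\]
The product corresponding to $x^1,\ldots,x^L$ has spectral radius $\prod_i\langle v(x^{i+1}),v(f(x^i))\rangle$, with indices taken modulo $L$. If $L\le q_k/2$, the triangle inequality gives
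\[\sum_i\big|[x^{i+1}]_k-[x^i]_k-1\big|_k\ge|L|_k=L.\]
Consequently
\[\varepsilon_{q_k/2}(\mathsf A)\ge1-\exp\big(-\tfrac18b^{-j_k-1}\big)\ge\frac{b^{-j_{k-1}-1}}{16q_k}.\]
Since $n\phi(n)\to0$, we may choose each $j_k$ in turn so that the $q_k$ increase and the last expression is at least $\phi(q_k/2)$. This completes the proof.

\section{Discussion on possible extensions}\label{seven}

Both lower bounds are asserted for infinitely many $n$, which is what is needed to rule out a better general estimate. In Theorem \ref{bounded}(ii) this cannot be strengthened to all large $n$. Indeed, when $\varrho(\mathsf A)=1$, Breuillard \cite[Theorem 3]{Br} obtains $\max_{k\le n}\varrho_k^-(\mathsf A)^k\ge1-O(n^{-a})$ for some $a>0$ depending on $d$. It follows that $\varepsilon_n(\mathsf A)=O(n^{-1-a})$ along a subsequence. We do not know whether every finite set likewise admits a stretched-exponential estimate along some subsequence.

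Theorem \ref{finite} does not exclude faster convergence for special classes of finite sets. The dimension of our examples is large, and the argument says nothing about $2\times2$ matrices. Their entries are defined by a limiting process in which the parameters are adjusted at infinitely many scales, and there is no reason to expect them to be algebraic. The optimal rate for finite sets of rational matrices is therefore not determined here. Any improvement of Theorem \ref{morris} in that case would have to use the arithmetic of the entries.

\end{document}
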